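\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\pe}[1]{\langle #1\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\hV}{\widehat V}
\allowdisplaybreaks

\title{Variance estimation for Bayesian doubly robust estimators\\ without fast rates or correct models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sampling variance of a doubly robust treatment effect estimator that is averaged over the posterior distributions of a treatment model and an outcome model. Antonelli, Papadogeorgou and Dominici showed that this variance can be estimated from one posterior when both models are correct and contract faster than $n^{-1/4}$. We remove both requirements. For log-concave priors, their variance estimator is consistent at any contraction rate. For arbitrary Gaussian process priors, a jackknife computed from the same posterior is consistent even if both models are wrong. Under moment bounds, its error on the scale of $n$ times the variance is of the order of the largest posterior standard deviation of a fitted value, and this order is minimax optimal. The jackknife is also conservative in expectation for every prior and sample size, whereas the original estimator can miss nearly half of the variance. We give conditions for valid intervals when only one model is correct, and we prove that no variance estimator has these consistency properties for all priors.
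\end{abstract}

\section{Introduction}

Bayesian regression models are widely used to adjust for confounding when there are many covariates or when their effects are nonlinear. \citet{APD} combined such models with the doubly robust estimator of an average treatment effect by averaging that estimator over the posterior distribution. They estimate its variance by a bootstrap variance, computed with the posterior held fixed, plus a posterior variance. Their Theorem 2, whose proof is written for parametric models, states that this is consistent when both models are correct and contract faster than $n^{-1/4}$. They also argue by approximation that it is conservative in finite samples and under misspecification. \citet{SA} extended the approach to heterogeneous effects. The closest recent work is \citet{WMA}, who use sample splitting. They show that an idealized sum of two variances is conservative, and that it is consistent if either the nuisance fits or the evaluation sample contributes negligibly. They leave open consistency when both contribute, and whether a posterior reproduces the sampling variability of flexible nuisance fits.

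Other approaches also restrict the rates or the models. The Bernstein--von Mises theorems of \citet{Yiu}, \citet{BLY} and \citet{Sert} require two correct models whose rates have product $o(n^{-1/2})$. \citet{Benkeser} obtain doubly robust inference by changing the point estimator. Sandwich and bootstrap variances are doubly robust for working models of fixed dimension \citep{Shook}, and \citet{CJM} justify the jackknife for two-step estimators with $O(\sqrt n)$ first-step covariates. For posterior means, \citet{GB} show that the infinitesimal jackknife is available from one MCMC run and is consistent in fixed dimension. They argue that it is in general inconsistent with high-dimensional random effects.

In this paper, we keep the point estimator of \citet{APD}, use no sample splitting, and estimate its variance without fast rates (Theorem~\ref{t1}) and without any correct model (Theorem~\ref{t2}). The second result needs only small posterior standard deviations of the fitted values, and it covers dense regressions with $n^{1-a}$ covariates for any $a>0$. We then bound the bias when one model is correct (Theorem~\ref{t3}). Our results restrict the priors, so their hypotheses do not contain those of \citet{APD}. Theorem~\ref{t4} shows that some such restriction is necessary for every variance estimator, and that the error bound of Theorem~\ref{t2} is optimal.

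\section{Notation, estimand, and assumptions}

We observe i.i.d.\ triples $D_i=(X_i,T_i,Y_i)$, $i\le n$, with binary treatment $T_i$. Let $p_t^*(x)=P(T=t\mid X=x)$ and $m_t^*(x)=E(Y\mid T=t,X=x)$. Under SUTVA, unconfoundedness and positivity, the average treatment effect is $\Delta^*=E\{m_1^*(X)-m_0^*(X)\}$. The working models, either of which may be wrong, are
\[
p_1(x)=1-p_0(x)=H(g(x)),\qquad Y\mid T=t,X=x\ \sim\ N(m_t(x),\sigma^2).
\]
Here $H$ is the logistic or standard normal distribution function and $\sigma$ is fixed. We place independent priors on $g$ and on $m=(m_0,m_1)$, and write $\Psi=(g,m)$. The two arms may share parameters. A prior is called \emph{Gaussian} or \emph{log-concave} if all its finite-dimensional marginals are, singular ones included. The priors and the data distribution may depend on $n\ge3$.

The symbols $E$ and $\Var$ refer to repeated sampling. The symbols $\pe{\cdot}$, $\var$, $\cov$ and $\|\cdot\|_q$ denote the posterior mean, variance, covariance and $L^q$ norm. Define
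\begin{gather*}
w_i=\frac{2T_i-1}{p_{T_i}(X_i)},\qquad \phi_i=m_1(X_i)-m_0(X_i)+w_i\{Y_i-m_{T_i}(X_i)\},\qquad \Phi=\sum_i\phi_i,\\
\ell_i=-\log p_{T_i}(X_i)+\frac{\{Y_i-m_{T_i}(X_i)\}^2}{2\sigma^2},\qquad r_i=\frac{e^{\ell_i}}{\pe{e^{\ell_i}}}.
\end{gather*}
A star denotes evaluation at the true functions, with $g^*=H^{-1}(p_1^*)$. The doubly robust statistic is $\Delta(D,\Psi)=\Phi/n$, the point estimator is $\hD=\pe{\Phi}/n$, and our target is $V=\Var\hD$. Let $\eps_i$ be the largest posterior standard deviation of the three coordinates of $\psi_i=(g(X_i),m_0(X_i),m_1(X_i))$, and let
\[
U_i=1+|Y_i|+|m_0(X_i)|+|m_1(X_i)|+\frac1{p_0(X_i)p_1(X_i)}+r_i .
\]

\begin{assumption}\label{as}
For some $K\ge2$, we have $K^{-1}\le\sigma^2\le K$, $p_t^*\ge K^{-1}$, $E(Y^4\mid X,T)\le K$ and $E\hD^4\le K$. There is a permutation-invariant event $\Omega$ with $P(\Omega^c)\le Kn^{-4}$ on which $\|U_i\|_{64}+\|1/r_i\|_2\le K$ for all $i$.
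\end{assumption}

This is a boundedness condition and says nothing about whether the models fit. If $Y$ is bounded, positivity holds, and the priors are supported on uniformly bounded functions, then it holds with constant $K$ and $\Omega$ the sure event. In general $K$ may grow with $n$. We write $a\lesssim b$ if $a\le K^Cb$ for a universal constant $C$.

\section{Variance estimation from a single posterior distribution}

\subsection{Approach to inference}

With exact posterior and bootstrap moments, the estimator of \citet{APD} is
\[
\hV_0=\frac1{n^2}\sum_i(\pe{\phi_i}-\hD)^2+\var\{\Delta(D,\Psi)\}.
\]
An observation affects $\hD$ both through its own summand and through the posterior. Adding two variances ignores the correlation between these effects. The infinitesimal jackknife \citep{GB} adds the effects first:
\[
\hV_I=\frac1{n^2}\sum_j(\iota_j-\bar\iota)^2,\qquad \iota_j=\pe{\phi_j}-\cov(\Phi,\ell_j),\qquad \bar\iota=\frac1n\sum_j\iota_j .
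\]
We can also delete observations exactly, because reweighting by $r_j$ removes $D_j$ from the posterior \citep{GDC}. The statistic $S=n\hD$, recomputed without one or two observations, is
\[
S_{-j}=\pe{r_j(\Phi-\phi_j)},\qquad S_{-jk}=\frac{\pe{r_jr_k(\Phi-\phi_j-\phi_k)}}{\pe{r_jr_k}}.
\]
Our third estimator is a jackknife whose $j$th term is centered without using $D_j$:
\[
\hV_J=\frac1{n^2}\sum_j\Big(S-2S_{-j}+\frac1{n-1}\sum_{k\ne j}S_{-jk}\Big)^2 .
\]
All three estimators use only the observed-data posterior. The centering in $\hV_J$ lets us apply the Efron--Stein inequality (\ref{es}) directly, since everything subtracted from $S$ in the $j$th term is free of $D_j$. This gives the finite sample property that was sought for $\hV_0$.

\begin{proposition}\label{p1}
For any priors and data distribution such that $\hV_J$ is defined and $E\hD^2<\infty$, we have $E\hV_J\ge V$.
\end{proposition}

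\subsection{Consistency at any contraction rate}

We measure contraction around the truth by
\[
\eta_i^2=\Big\langle (p_1-p_1^*)^2(X_i)+\sum_{t=0,1}(m_t-m_t^*)^2(X_i)\Big\rangle,\qquad
\eta^2=E\Big[1_\Omega\,\frac1n\sum_i\eta_i^2\Big].
\]

\begin{theorem}\label{t1}
Suppose that Assumption~\ref{as} holds, both priors are log-concave, and $\eta\le1$. For each $\hV\in\{\hV_0,\hV_I,\hV_J\}$,
\[
E\big[1_\Omega\, n|\hV-V|\big]+|nV-\Var\phi_1^*|\ \lesssim\ \eta+n^{-1/2}.
\]
\end{theorem}

For bounded $K$, the conclusion $\hV_0-V=o_P(n^{-1})$ therefore holds as soon as $\eta\to0$, however slowly. No entropy or dimension condition is needed. The bias of $\hD$ may be much larger than $n^{-1/2}$ in this setting, but its variance still attains the efficiency bound.

\subsection{Performance when the models are misspecified}

We first show that $\hV_0$ need not be conservative, even in fixed dimension.

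\begin{proposition}\label{p2}
For every $c>1/2$, there are a fixed data distribution and fixed parametric models with Gaussian priors, the outcome model being correct, such that $P(\hV_0<cV)\to1$.
\end{proposition}

In these examples the coverage of the nominal 95\% interval comes arbitrarily close to 83.4\%. The two jackknife estimators do not have this problem. The following is our main result.

\begin{theorem}\label{t2}
Suppose that Assumption~\ref{as} holds, both priors are Gaussian, and $\max_i\eps_i\le\eps$ on $\Omega$, where $n^{-1/2}\le\eps\le1$. Then, whether or not either model is correct, each $\hV\in\{\hV_I,\hV_J\}$ satisfies
\[
E\big[1_\Omega\,n|\hV-V|\big]\lesssim\eps .
\]
Moreover, $E[1_\Omega\pe{(\Delta(D,\Psi)-E\hD)^2}]\lesssim n^{-1}$. If also $nV\ge1/K$ and $K^C\eps\to0$ for a large enough universal $C$, then $(\hD-E\hD)/\hV^{1/2}\to N(0,1)$ in distribution.
\end{theorem}

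The posteriors are not assumed to approach the truth or any other limit, and the prior covariances are arbitrary. In the outcome model, $\var\{m_{T_i}(X_i)\}/\sigma^2$ is the leverage of observation $i$. Thus $\eps\to0$ is a Bayesian version of the condition of \citet{Huber}, and it concerns quantities that can be read from the MCMC output.

Intervals for $\Delta^*$ also require a small bias. Let $\rho_m$ and $\rho_g$ be the distances of $m^*$ and $g^*$ from their prior means, in the reproducing kernel Hilbert norms of the priors. Either may be infinite.

\begin{theorem}\label{t3}
Under the assumptions in the first sentence of Theorem~\ref{t2}:
\begin{enumerate}
\item[(a)] whatever the treatment model, $|E\hD-\Delta^*|\lesssim\rho_mn^{-1/2}+n^{-2}$;
\item[(b)] whatever the outcome model, if $\max_i|\pe{g(X_i)}-g^*(X_i)|\le\eps$ on $\Omega$, then $|E\hD-\Delta^*|\lesssim\rho_gn^{-1/2}+\eps^2$.
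\end{enumerate}
\end{theorem}

With one correct model, Theorem 1 of \citet{APD} gives contraction of $\Delta(D,\Psi)$ only at the rate of that model. When $K$ and the relevant norm are bounded, Theorems~\ref{t2} and~\ref{t3} improve this to $n^{-1/2}$ in case (a) and to $n^{-1/2}+\eps^2$ in case (b). For bounded $K$, $nV\ge1/K$ and $\eps\to0$, the interval $\hD\pm1.96\,\hV^{1/2}$ is doubly robust. It has asymptotic coverage 95\% if $\rho_m\to0$, or if (b) applies with $\rho_g\to0$ and $\eps=o(n^{-1/4})$. A finite norm tends to zero when the prior scale is multiplied by a diverging factor.

\subsection{Limits on variance estimation}

One would like Theorem~\ref{t2} to hold for all priors, or with a smaller error. Neither is possible for any statistic $V'$, whatever its computational cost.

\begin{theorem}\label{t4}
\begin{enumerate}
\item[(a)] For $n$ large and every $\eps\in[n^{-1/2},1/10]$, there are Gaussian priors and two data distributions satisfying the assumptions of Theorem~\ref{t2}, with an absolute $K$ and $\Omega$ the sure event, such that every $V'$ has $E\,n|V'-V|\ge c\eps$ under one of the two. Here $c>0$ is absolute.
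\item[(b)] There are one-parameter outcome models with a spike and slab prior, and with a log-concave prior, and a misspecified treatment model, for which the following holds. Two sequences of distributions satisfy Assumption~\ref{as} with $K=O(\log n)$ and $\max_i\eps_i=O(n^{-1/2}\log n)$ on $\Omega$, but no $V'$ has $V'-V=o_P(n^{-1})$ under both.
\item[(c)] There are priors and two sequences of distributions satisfying Assumption~\ref{as} with $K=O(\log n)$ and $\eta=O(n^{-1/4})$, such that no $V'$ has $V'-V=o_P(n^{-1})$ under both.
\end{enumerate}
\end{theorem}

By (a), the order $\eps$ is minimax optimal over its whole range, and the condition $\eps\to0$ cannot be dropped. By (b), Theorem~\ref{t2} does not extend to all log-concave priors. By (c), the exponent $1/4$ of \citet{APD} cannot be lowered without restricting the priors.

\section{Modeling in high dimensions}

\subsection{Dense regression specification}

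We verify our assumptions in a setting with no sparsity and with arbitrary true regression functions.

\begin{proposition}\label{p3}
Let $X\in\mathbb R^p$ with $p\le n^{1-a}$ for a fixed $a>0$. Suppose that, for a fixed $C_0$ and all unit vectors $v$,
\[
|Y|\le C_0,\quad |X|^2\le C_0p,\quad p_t^*\ge1/C_0,\quad E(v\cdot X)^2\ge1/C_0,\quad Ee^{(v\cdot X)^2/C_0}\le2 .
\]
Use the logistic link, $\sigma=1$, $g(x)=\alpha\cdot x$ and $m_t(x)=\beta_t\cdot x$, with independent priors $\alpha\sim N(0,I/p)$ and $\beta_t\sim N(0,\tau I)$, where $0<\tau\le n$. For every $b>0$ and all large $n$, the assumptions in the first sentence of Theorem~\ref{t2} hold with $K=n^b$ and $\eps=O(\sqrt{p/n})$.
\end{proposition}

Hence $\hV_I$ and $\hV_J$ are consistent up to $p=n^{1-a}$, while $n^{-1/4}$ contraction of a dense model corresponds to $p=o(\sqrt n)$. If the $m_t^*$ are linear and $\tau=n$, then $\rho_m=O(n^{-1/2})$. Provided $nV$ is bounded below, the intervals are then valid in this whole range, whatever the true propensity score.

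\subsection{Spike and slab specification}

With scale parameters fixed, the priors of \citet{APD} are mixtures of Gaussian priors. Proposition~\ref{p1} always applies to them. Theorem~\ref{t4}(b) rules out a general consistency result, but consistency does hold when the posterior settles on one set of covariates, correct or not.

\begin{proposition}\label{p4}
Suppose that the prior on $\Psi$ is a mixture with a component satisfying the assumptions of Theorem~\ref{t2}, and that the mixture satisfies Assumption~\ref{as} with the same $K$ and $\Omega$. If that component has posterior probability at least $1-n^{-4}$ on $\Omega$, then the conclusions of Theorem~\ref{t2} hold for the mixture.
\end{proposition}

\section{Discussion}

The rate $n^{-1/4}$ is needed in general to make the bias of a doubly robust estimator negligible. For log-concave priors it is not needed for the variance. The reason is that the posterior correlation among the $n$ likelihood terms stays bounded in operator norm, in any dimension. For Gaussian priors, integration by parts shows in addition that the effects of different observations on $\hD$ are nearly additive, which makes the jackknife accurate under misspecification.

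We have treated binary treatments, a normal working likelihood and exact posterior moments. Hyperpriors, continuous treatments and Monte Carlo error are not covered, and we have not optimized the power of $K$. Proposition~\ref{p1} is a statement about expectations and does not by itself give coverage.

\appendix
\section{Preliminaries}

Throughout this appendix, Assumption~\ref{as} holds and the priors are log-concave. All posterior inequalities are asserted on $\Omega$. Write $\tilde f=f-\pe f$, $\bar f=\pe f$ and $\theta_i=(g_i,m_i)=(g(X_i),m_{T_i}(X_i))$; thus $m_i$ always denotes the fitted value at the observed arm of unit $i$. Let $\nabla_i$ be the gradient in $\theta_i$, and let $\mathcal G$ be generated by all $(X_i,T_i)$.

The use of deletion stability in place of sample splitting follows \citet{CSA}, and \citet{SS} study high-dimensional posteriors by leave-one-out reweighting. Controlling linearity through second differences goes back to \citet{ES}. \citet{Rosa} uses posterior integration by parts for semiparametric Bernstein--von Mises theorems.

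\subsection{Inequalities used}

If $F$ is a square-integrable function of independent $D_1,\dots,D_n$ and $F_j$ does not depend on $D_j$, then \citep[Theorem 3.1]{BLM}
\begin{equation}\label{es}
\Var F\le\sum_jE(F-F_j)^2 .
\end{equation}
We use three facts about log-concave laws. First, a real log-concave variable $\xi$ satisfies $\|\xi\|_q\le Cq\|\xi\|_1$ \citep{Borell}. Second, under a law proportional to $e^{-L}\nu$, with $\nu$ log-concave and $\nabla^2L$ positive definite, $\var F\le\pe{\nabla F^\top(\nabla^2L)^{-1}\nabla F}$ \citep{BL}; nonsmooth or singular $\nu$ is covered by Gaussian smoothing. Third, a log-concave vector with covariance $\Sigma$ satisfies
\begin{equation}\label{kls}
\var F\le\kappa\,\pe{\nabla F^\top\Sigma\,\nabla F}
\end{equation}
with a universal $\kappa$ \citep[Theorem 1.1]{BKL}. For Gaussian vectors this is the classical Poincar\'e inequality with $\kappa=1$. Only Theorem~\ref{t1} with a non-Gaussian outcome prior uses the general case. The earlier bound $\kappa\le C\log n$ of \citet{Klartag} would give that theorem with $\eta$ replaced by $\eta\sqrt{\log n}$.

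Both links have bounded derivatives of orders one to three. Both also satisfy $H'\ge cH(1-H)$ and $(-\log H)''\ge cH(1-H)$. Therefore
\[
|\nabla^k\ell_i|\lesssim U_i^k\ (k\le3),\qquad |\nabla^kw_i|+|\nabla^kr_i|\lesssim U_i^{k+1}\ (k\le2),\qquad |(\nabla^2\ell_i)^{-1}|\lesssim U_i ,
\]
and $|g_i|\lesssim U_i$, $|\ell_i|+|\phi_i|\lesssim U_i^2$. In particular $\eps_i\lesssim1$. The posterior is log-concave, and the Brascamp--Lieb inequality gives, for functions of $\theta=(\theta_i)_{i\le n}$,
\begin{equation}\label{bl}
\var F\lesssim\sum_i\pe{U_i|\nabla_iF|^2}.
\end{equation}
Each summand of $U_i$ is quasi-convex in $\psi_i$, so on a segment $U_i$ is at most the sum of its values at the endpoints. Comparing two independent posterior draws by the mean value theorem, and using H\"older's and Borell's inequalities, we obtain
\begin{equation}\label{fl}
\|\tilde f\|_q\lesssim\eps_i\qquad\text{if }f=f(\psi_i),\quad |\nabla f|\lesssim U_i^k,\quad k\ge1,\quad kq\le32 .
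\end{equation}

\subsection{Posterior covariances}

For any $F$ with finite posterior variance, let $\mathcal T(F)=\sum_{j,k}\cov(F,\tilde r_j\tilde r_k)^2$.

\begin{lemma}\label{l1}
Let $f_i=f_i(\theta_i)$ be smooth and in $L^4$, with $\|\nabla f_i\|_8\le\alpha_i$. Then
\[
\text{(a) }\Big\|\sum_i\tilde f_i\Big\|_4^2\lesssim\sum_i\alpha_i^2,\qquad
\text{(b) }\sum_j\cov(F,f_j)^2\lesssim\max_j\alpha_j^2\,\var F,\qquad
\text{(c) }\mathcal T(F)\lesssim\var F .
\]
\end{lemma}

\begin{proof}
Let $W=\sum_i\tilde f_i$ and $\Gamma=\sum_iU_i|\nabla f_i|^2$, so that $\|\Gamma\|_2\lesssim\sum_i\alpha_i^2$. Applying (\ref{bl}) to $W$ and to $W^2$ gives $\|W\|_4^4\lesssim\|\Gamma\|_2^2+\|W\|_4^2\|\Gamma\|_2$, which proves (a). For (b), take $c_j=\cov(F,f_j)$, note that $\sum_j c_j^2=\cov(F,\sum_jc_jf_j)$, and apply Cauchy--Schwarz and (a). For (c), let $(c_{jk})$ be symmetric and $Q=\sum_{j,k}c_{jk}\tilde r_j\tilde r_k$. Then $\nabla_jQ=2\nabla r_j\sum_kc_{jk}\tilde r_k$, so (\ref{bl}) and (a) give
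\[
\var Q\lesssim\sum_j\big\|U_j|\nabla r_j|^2\big\|_2\,\Big\|\sum_kc_{jk}\tilde r_k\Big\|_4^2\lesssim\sum_{j,k}c_{jk}^2 .
\]
Now take $c_{jk}=\cov(F,\tilde r_j\tilde r_k)$ and argue as in (b).
\end{proof}

\subsection{Conditionally centered sums}

Inequality (\ref{bl}) does not control fitted values at the unobserved arm. We handle them with the next lemma. Put $\mathcal M=1+E[1_\Omega\sum_i\eps_i^2]$.

\begin{lemma}\label{l2}
Let $a_i=c(X_i,T_i)\cdot\psi_i$, where $|c|\lesssim1$ and $E\{c(X,T)\mid X\}=0$. Put $A=\sum_ia_i$, $\hat a_i=a_i-\pe{r_ia_i}$ and $R=\sum_i\tilde r_i\hat a_i$.
\begin{enumerate}
\item[(a)] $|E[1_\Omega\sum_i\pe{r_ia_i}]|\lesssim1$.
\item[(b)] If $F=\sum_if_i$ with $f_i=f(D_i,\psi_i)$, $\|f_i\|_4\lesssim1$ and $\|\tilde f_i\|_4\lesssim\eps_i$, then $|E[1_\Omega\cov(F,A+R)]|\lesssim\mathcal M$.
\item[(c)] If the $a_i$ involve only $m$, or only $g$, then $E[1_\Omega\var A]\lesssim\mathcal M$. In the second case, $\var R\lesssim\sum_i\eps_i^2$.
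\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pe{r_i\hat a_i}=0$ and $\|\hat a_i\|_{16}\lesssim\eps_i$. Let $N_i=\pe{r_i(F-f_i)\hat a_i}$. This is the covariance of $F-f_i$ and $a_i$ under the posterior without $D_i$. Hence $N_i=c(X_i,T_i)\cdot v_i$, where $v_i$ depends only on $X_i$ and the other observations, and $|v_i|\le K^Cn$ on $\Omega$. Replace $v_i$ by zero wherever it exceeds this bound or is undefined. The modified $N_i$ has mean zero, agrees with $N_i$ on $\Omega$, and is $\lesssim n$ in absolute value. Thus $|E[1_\Omega\sum_iN_i]|\lesssim n^2P(\Omega^c)\lesssim1$. The same argument with $v_i=\pe{r_i\psi_i}$ proves (a). Part (b) follows from
\[
\cov(F,A+R)=\sum_i\pe{Fr_i\hat a_i}=\sum_iN_i+\sum_i\pe{r_i\tilde f_i\hat a_i},
\]
since each term in the last sum is $\lesssim\eps_i^2$ in absolute value.

For (c), suppose first that $a_i$ involves only $g$. Then $\tilde r_i\hat a_i$ is a function of $\theta_i$ whose gradient has $L^8$ norm $\lesssim\eps_i$, so $\var R\lesssim\sum_i\eps_i^2$ by Lemma~\ref{l1}(a). Since $\var A\le2\cov(A,A+R)+\var R$, part (b) with $F=A$ gives the claim.

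If $a_i$ involves only $m$, we may replace $R$ in this last variance by $\pe{R\mid m}=\sum_i\tilde s_i\hat a_i$. Here $s_i=\pe{r_i\mid m}$ is a function of $m_i$, because $g$ and $m$ are independent under the posterior. Let $\Sigma_m,\Sigma_s,\Sigma_a$ be the covariance matrices of $(m_i)_i$, $(s_i)_i$, $(a_i)_i$. Lemma~\ref{l1}(a) shows that the first two have operator norm $\lesssim1$. The vector $((m_i)_i,(a_i)_i)$ is log-concave with covariance at most $2\operatorname{diag}(\Sigma_m,\Sigma_a)$. By (\ref{kls}),
\[
\var\pe{R\mid m}\lesssim\sum_i\pe{(s_i')^2\hat a_i^2}+\operatorname{tr}(\Sigma_a\Sigma_s)\lesssim\sum_i\eps_i^2.\qedhere
\]
\end{proof}

From now on we use the decomposition
\begin{equation}\label{dec}
\Phi=A+B,\qquad a_i=m_1(X_i)-m_0(X_i)-w_i^*m_i,\qquad B=\sum_ib_i,\quad b_i=w_i^*m_i+w_i(Y_i-m_i).
\end{equation}
These $a_i$ satisfy the conditions of Lemma~\ref{l2}. Each $b_i$ is a function of $\theta_i$ with $|\nabla b_i|\lesssim U_i^3$ and $|\nabla^2b_i|\lesssim U_i^4$. Consequently,
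\begin{equation}\label{AB}
E[1_\Omega\var A]\lesssim\mathcal M,\qquad \var B\lesssim n .
\end{equation}

\subsection{Deleting one or two observations}

Let $c_j=\cov(\Phi,r_j)$, and define
\[
\delta_j=S-S_{-j}=\pe{r_j\phi_j}-c_j,\qquad \delta_{jk}=S-S_{-j}-S_{-k}+S_{-jk}.
\]

\begin{lemma}\label{l3}
$\displaystyle\sum_{j\ne k}\delta_{jk}^2+\sum_j(\iota_j-\delta_j)^2\lesssim\sum_i\eps_i^2+\max_i\eps_i^2\,\var\Phi+\mathcal T(\Phi)$.
\end{lemma}

\begin{proof}
Put $\gamma_{jk}=\cov(r_j,r_k)$ and $\hat\phi_j=\phi_j-\pe{r_j\phi_j}$. By Jensen's inequality, $1+\gamma_{jk}=\pe{r_jr_k}\ge1/\pe{(r_jr_k)^{-1}}\ge K^{-2}$. Expanding $r_jr_k=1+\tilde r_j+\tilde r_k+\tilde r_j\tilde r_k$ in the definition of $S_{-jk}$ gives
\[
(1+\gamma_{jk})\delta_{jk}=\cov(\Phi,\tilde r_j\tilde r_k)-\gamma_{jk}(c_j+c_k)-\cov(r_j\hat\phi_j,r_k)-\cov(r_k\hat\phi_k,r_j).
\]
By Lemma~\ref{l1}(b) and (\ref{fl}),
\[
\sum_jc_j^2\lesssim\var\Phi,\qquad\sum_k\gamma_{jk}^2\lesssim\eps_j^2,\qquad\sum_k\cov(r_j\hat\phi_j,r_k)^2\lesssim\eps_j^2 .
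\]
This bounds the first sum. For the second, $\iota_j-\delta_j=\cov(\Phi,r_j-\ell_j)-\cov(\phi_j,r_j)$. The gradient of $r_j-\ell_j$ is $\tilde r_j\nabla\ell_j$, which has $L^8$ norm $\lesssim\eps_j$. Lemma~\ref{l1}(b) and (\ref{fl}) finish the proof.
\end{proof}

On $\Omega$, all of $S,S_{-j},S_{-jk}$ lie in $[-K^Cn,K^Cn]$. A superscript $\circ$ denotes truncation of each to this interval, with the value zero where it is undefined. We form $\delta_j^\circ$ and $\delta_{jk}^\circ$ from the truncated statistics. Truncation does not introduce dependence on a deleted observation. Also $E(S-S^\circ)^2\le E[S^21_{\Omega^c}]\lesssim1$, by Cauchy--Schwarz.

\begin{lemma}\label{l4}
Let $n^{-1/2}\le\zeta\le2$, and let $h_j=h(D_j)$ satisfy $Eh_1^2\lesssim1$ and $Eh_1^4\lesssim n\zeta^2$. Suppose that
\[
E\Big[1_\Omega\Big\{\sum_j(\delta_j-h_j)^2+\sum_{j\ne k}\delta_{jk}^2+\sum_j(\iota_j-\delta_j)^2\Big\}\Big]\lesssim n\zeta^2 .
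\]
Then $\Var(S-\sum_jh_j)\lesssim n\zeta^2$ and $|nV-\Var h_1|\lesssim\zeta$. Moreover, $E[1_\Omega n|\hV-V|]\lesssim\zeta$ for $\hV\in\{\hV_I,\hV_J\}$.
\end{lemma}

\begin{proof}
By (\ref{es}), $\Var(S^\circ-\sum_jh_j)\le\sum_jE(\delta_j^\circ-h_j)^2$. The part of this sum coming from $\Omega^c$ is $\lesssim n^3P(\Omega^c)+n\{Eh_1^4\,P(\Omega^c)\}^{1/2}\lesssim1$. This proves the first claim, and the second follows by the triangle inequality for standard deviations.

Let $s^2$ be the empirical variance of $h_1,\dots,h_n$. Then $E|s^2-\Var h_1|\lesssim(Eh_1^4/n)^{1/2}+n^{-1}\lesssim\zeta$. The expression that is squared in the $j$th term of $\hV_J$ equals
\[
\frac n{n-1}\Big(\delta_j-\frac1n\sum_k\delta_k\Big)+\frac1{n-1}\sum_{k\ne j}\delta_{jk}.
\]
The triangle inequality in $\mathbb R^n$ therefore gives $E[1_\Omega\{(n\hV)^{1/2}-s\}^2]\lesssim\zeta^2$ for $\hV_J$, and directly for $\hV_I$. Since $Es^2\lesssim1$, Cauchy--Schwarz gives $E[1_\Omega|n\hV-s^2|]\lesssim\zeta$.
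\end{proof}

\section{Proof of consistency at any contraction rate}

We prove Theorem~\ref{t1}. The lower bound on $H'$ gives $|g_i-g_i^*|\lesssim U_i|p_1(X_i)-p_1^*(X_i)|$. By Borell's inequality, $\|\psi_i-\psi_i^*\|_{32}\lesssim\eta_i$. Hence $\eps_i\lesssim\eta_i$, $\|w_i-w_i^*\|_8\lesssim\eta_i$ and $\|\phi_i-\phi_i^*\|_2\lesssim\eta_i$. Put $\zeta=\eta+n^{-1/2}$ and $e_i=Y_i-m_i^*$. Up to a term that does not depend on $\Psi$,
\[
\Phi=A+\sum_iw_ie_i-\sum_i(w_i-w_i^*)(m_i-m_i^*).
\]
We bound the three posterior variances. By (\ref{AB}), $E[1_\Omega\var A]\lesssim n\zeta^2$. The summands of the last sum have gradients of $L^8$ norm $\lesssim\eta_i$, so Lemma~\ref{l1}(a) bounds its variance by $K^C\sum_i\eta_i^2$. For the middle sum, the posterior of $g$ is $\mathcal G$-measurable, and so is the event $\Omega'=\{\max_i\var w_i\le K^2\}\supset\Omega$. Given $\mathcal G$, the $e_i$ are independent and centered. Thus
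\[
E\Big[1_{\Omega'}\var\sum_iw_ie_i\Big]\le K\,E\Big[1_{\Omega'}\sum_i\var w_i\Big]\lesssim n\eta^2+nP(\Omega^c)\lesssim n\zeta^2 .
\]
We conclude that $E[1_\Omega\var\Phi]\lesssim n\zeta^2$.

Now $\delta_j-\phi_j^*=\pe{r_j(\phi_j-\phi_j^*)}-c_j$, so $\sum_j(\delta_j-\phi_j^*)^2\lesssim\sum_j\eta_j^2+\var\Phi$. Together with Lemmas~\ref{l1}(c) and~\ref{l3}, this verifies Lemma~\ref{l4} with $h_j=\phi_j^*$. It remains to treat $\hV_0$. We have $\sum_j(\pe{\phi_j}-\phi_j^*)^2\lesssim\sum_j\eta_j^2$, so the last step of Lemma~\ref{l4} applies to its first term. Its second term contributes $E[1_\Omega\var\Phi]/n\lesssim\zeta^2$. \qed

\section{Proof of consistency under misspecification}

We prove Theorem~\ref{t2}. Now $\var\Phi$ can be of order $n$, so Lemma~\ref{l1}(c) no longer suffices. We show instead that $B$ is close to a directional derivative of the log posterior density.

\subsection{Integration by parts}

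Under the prior, write $\theta=\mu+G\xi$ with $\xi$ standard normal and $G$ block diagonal in the $g$ and $m$ coordinates. The posterior density of $\xi$ is proportional to $\exp\{-|\xi|^2/2-\sum_i\ell_i\}$. Let $d_i=\pe{\nabla b_i}$ and $J_i=\pe{\nabla^2\ell_i}$. Stack these into a vector $d$ and a diagonal matrix $J$, and define
\[
z=(I+G^\top JG)^{-1}G^\top d,\qquad u=Gz,\qquad Z=z\cdot\xi+\sum_iu_i\cdot\nabla\ell_i .
\]
By Jensen's inequality, $J^{-1}\le K^CI$. Since $|z|^2+u^\top Ju=u\cdot d$ and $|d|^2\lesssim n$, we get
\begin{equation}\label{zu}
|z|^2+|u|^2\lesssim n .
\end{equation}
The variable $Z$ is minus the derivative of the log posterior density in direction $z$. Hence, for smooth $F(\theta)$ with $F$ and $\nabla F$ in $L^2$,
\begin{equation}\label{ibp}
\pe Z=0,\qquad\cov(Z,F)=\sum_iu_i\cdot\pe{\nabla_iF}.
\end{equation}
The definition of $z$ gives $d\cdot(\theta-\mu)=z\cdot\xi+u^\top J(\theta-\mu)$. Up to a constant, therefore,
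\[
B-Z=\sum_i\big\{b_i-d_i\cdot\theta_i+u_i\cdot(J_i\theta_i-\nabla\ell_i)\big\}.
\]
The $i$th summand has gradient $(\nabla b_i-d_i)+(J_i-\nabla^2\ell_i)u_i$, whose $L^8$ norm is $\lesssim\eps(1+|u_i|)$ by (\ref{fl}). Lemma~\ref{l1}(a) and (\ref{zu}) give
\begin{equation}\label{BZ}
\var(B-Z)\lesssim n\eps^2 .
\end{equation}
Next, (\ref{ibp}) gives $\cov(Z,\tilde r_j\tilde r_k)=\cov(u_j\cdot\nabla r_j,r_k)+\cov(u_k\cdot\nabla r_k,r_j)$. By Lemma~\ref{l1}(b) and (\ref{fl}),
\[
\mathcal T(Z)\lesssim\sum_j\var(u_j\cdot\nabla r_j)\lesssim\eps^2|u|^2\lesssim n\eps^2 .
\]
Write $\Phi=A+(B-Z)+Z$ and apply Lemma~\ref{l1}(c) to the first two terms. This gives $\mathcal T(\Phi)\lesssim\var A+n\eps^2$. Since $\mathcal M\le2n\eps^2$, Lemma~\ref{l3} and (\ref{AB}) yield
\begin{equation}\label{second}
E\Big[1_\Omega\Big\{\sum_{j\ne k}\delta_{jk}^2+\sum_j(\iota_j-\delta_j)^2\Big\}\Big]\lesssim n\eps^2 .
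\end{equation}

\subsection{The linear approximation}

The event $\Omega^c$ contributes $\lesssim n^4P(\Omega^c)\lesssim1$ to $\sum_{j\ne k}E(\delta^\circ_{jk})^2$. By (\ref{es}) applied conditionally on $D_1$, exchangeability and (\ref{second}),
\begin{equation}\label{cond}
E\{\delta_1^\circ-E(\delta_1^\circ\mid D_1)\}^2\le\sum_{k\ne1}E(\delta_{1k}^\circ)^2\lesssim\eps^2 .
\end{equation}
Define $y_j=1_\Omega\{\pe{r_j\phi_j}-\cov(B,r_j)\}$ and $h(D_j)=E(y_j\mid D_j)$. Lemma~\ref{l1}(b), (\ref{fl}) and (\ref{AB}) give $\sum_jy_j^2\lesssim n$ and $\max_jy_j^2\lesssim n\eps^2$. By exchangeability and Jensen's inequality, $Eh_1^2\lesssim1$ and $Eh_1^4\lesssim n\eps^2$.

On $\Omega$ we have $\delta_j-y_j=-\cov(A,r_j)$. Hence $E(\delta_1^\circ-y_1)^2\lesssim\eps^2$, by Lemma~\ref{l1}(b) and (\ref{AB}). Taking conditional expectations and using (\ref{cond}) gives $E(\delta_1^\circ-h_1)^2\lesssim\eps^2$. Thus Lemma~\ref{l4} applies with $\zeta=\eps$ and proves the first claim.

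The same lemma gives $V\lesssim1/n$. The second claim follows from (\ref{AB}), because $\pe{(\Delta(D,\Psi)-E\hD)^2}=n^{-2}\var\Phi+(\hD-E\hD)^2$. For the last claim, $\sqrt n(\hD-E\hD)$ is within $K^C\eps$ in mean square norm of $n^{-1/2}\sum_j(h_j-Eh_j)$. Eventually $\Var h_1\ge1/(2K)$, so the Lyapunov ratio $E(h_1-Eh_1)^4/\{n(\Var h_1)^2\}$ is $\lesssim\eps^2$. The central limit theorem and Slutsky's lemma complete the proof. \qed

\section{Proof of the bias bounds}

We prove Theorem~\ref{t3}. The norms enter through one standard property: if the prior at finitely many points is $\mu+G\xi$, then the truth at those points is $\mu+G\xi^*$ with $|\xi^*|$ at most the relevant norm.

\emph{Part (a).} This is the usual bound of a kernel estimator's bias by its posterior standard deviation; see, for example, \citet{Kallus}. Represent $m$ at the $2n$ points $(t,X_i)$ as above. Then $\pe{\Phi\mid m}$ is affine in $\xi$ with a $\mathcal G$-measurable slope $\lambda$. The posterior covariance $\Gamma\le I$ of $\xi$ is $\mathcal G$-measurable, and conjugacy gives $E(\bar\xi\mid\mathcal G)-\xi^*=-\Gamma\xi^*$. Therefore
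\[
\Big|E(S\mid\mathcal G)-\sum_i(m_1^*-m_0^*)(X_i)\Big|=|\lambda^\top\Gamma\xi^*|\le\rho_m(\lambda^\top\Gamma\lambda)^{1/2}\le\rho_m(\var\Phi)^{1/2}.
\]
By (\ref{AB}), the expectation of the left side over $\Omega$ is $\lesssim\rho_m\sqrt n$. Over $\Omega^c$ it is $\lesssim nP(\Omega^c)^{1/2}\lesssim n^{-1}$.

\emph{Part (b).} Here $O(\cdot)$ has the meaning of $\lesssim$. By (\ref{dec}),
\[
S=\sum_i(\bar a_i+w_i^*Y_i)+\sum_i(\bar w_i-w_i^*)(Y_i-\bar m_i).
\]
We have $Ew_i^*Y_i=\Delta^*$ and $\bar a_i=\pe{r_ia_i}+O(\eps^2)$. By Lemma~\ref{l2}(a), the expectation of the first sum over $\Omega$ is $n\Delta^*+O(n\eps^2)$. The expectation of $S$ over $\Omega^c$ is $O(1)$.

Let a superscript $g$ select the $g$ coordinates, and let $\omega_i$ be $\partial\ell_i/\partial g_i$ evaluated at $g_i^*$. Then $|\omega_i|\lesssim1$, and $E(\omega_i\mid X_i)=0$ because $\omega_i$ is the true score. Since $\|g_i-g_i^*\|_{32}\lesssim\eps$, Taylor expansion at $g_i^*$ gives
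\[
(\bar w_i-w_i^*)(Y_i-\bar m_i)=d_i^g(\bar g_i-g_i^*)+O(\eps^2),\qquad
\pe{\partial\ell_i/\partial g_i}=\omega_i+J_i^g(\bar g_i-g_i^*)+O(\eps^2).
\]
The definition of $z$ and the identity $\pe Z=0$ hold separately in the $g$ block. They give
\[
\sum_id_i^g(\bar g_i-g_i^*)=z^g\cdot(\bar\xi^g-\xi^*)+\sum_iu_i^gJ_i^g(\bar g_i-g_i^*)=-z^g\cdot\xi^*-\sum_iu_i^g\omega_i+O(n\eps^2),
\]
where we used $\sum_i|u_i|\lesssim n$. By (\ref{zu}), $|z^g\cdot\xi^*|\lesssim\rho_g\sqrt n$.

For the remaining sum, apply Lemma~\ref{l2} to $a_i'=\omega_ig_i$, and call the resulting sums $A'$ and $R'$. By (\ref{ibp}),
\[
\sum_iu_i^g\omega_i=\cov(Z,A')=\cov(B,A'+R')-\cov(B-Z,A'+R')-\cov(Z,R').
\]
The first term has expectation $O(n\eps^2)$ over $\Omega$ by Lemma~\ref{l2}(b). So does the second, by (\ref{BZ}) and Lemma~\ref{l2}(c). For the third, $\pe{\tilde r_i}=0$ gives
\[
\pe{\nabla_iR'}=\pe{\hat a_i'\nabla r_i}=\cov(a_i',\nabla r_i)-\cov(a_i',r_i)\pe{\nabla r_i}=O(\eps^2),
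\]
so $\cov(Z,R')=O(n\eps^2)$ by (\ref{ibp}). Dividing by $n$ proves (b). \qed

\section{Proofs of the negative results}

\subsection{Proposition~\ref{p2}}

Let $X$ be uniform on $\{0,1,L\}$ for a large $L$, and let $Y\sim N(0,1)$ be independent of $(X,T)$. With $H$ logistic, put $q_1(x)=1-q_0(x)=H(-x)$ and $s=q_1(L)/2$, and set
\[
p_1^*(0)=q_1(0)-(L-1)s,\qquad p_1^*(1)=q_1(1)+Ls,\qquad p_1^*(L)=s .
\]
Fit a logistic model with intercept and slope, and an outcome model with $\sigma=1$ and one mean for each cell $(t,x)$. Use independent $N(0,1)$ priors. The difference $p_1^*-q_1$ is orthogonal to $1$ and to $x$. Hence the treatment posterior concentrates at $q_1$, and by concavity of the log likelihood the posterior mean and variance of $1/p_t(x)$ converge in probability to $1/q_t(x)$ and $0$.

Let $N_x$ and $N_{tx}$ be counts and $\bar Y_{tx}$ the cell means. Then
\[
\Phi=\sum_{t,x}(2t-1)\Big[N_xm_t(x)+\frac{N_{tx}\{\bar Y_{tx}-m_t(x)\}}{p_t(x)}\Big],\qquad
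m_t(x)\mid D\sim N\Big(\frac{N_{tx}\bar Y_{tx}}{N_{tx}+1},\frac1{N_{tx}+1}\Big).
\]
Thus $\hD$ is within $O_P(1/n)$ of the post-stratified difference in means. It is asymptotically normal, and $\liminf nV\ge v=\sum_tE\{1/p_t^*(X)\}$, its asymptotic variance. The same display gives
\[
n\hV_0\to v_0=\sum_tE\Big[\frac{p_t^*}{q_t^2}+\frac{(1-p_t^*/q_t)^2}{p_t^*}\Big]\quad\text{in probability}.
\]
The cell $(1,L)$ contributes $1/(3s)$ to $v$ and $1/(6s)$ to $v_0$. The other cells contribute $O(1)$ as $L\to\infty$, so $v_0/v\to1/2$. \qed

\subsection{Theorem~\ref{t4}}

In all three parts, $\sigma=1$, the priors put $g\equiv0$ and $m_0\equiv0$, and $m_1(x)=\beta k(x)$ for a known $k$. Then
\begin{equation}\label{ex}
S=2\sum_i(2T_i-1)Y_i+\bar\beta\Lambda,\qquad\Lambda=\sum_i(1-2T_i)k(X_i).
\end{equation}

\emph{Part (a).} Let $\beta\sim N(0,1)$, $X\sim\text{Bernoulli}(1/(n\eps^2))$, $k(1)=\eps$ and $k(0)=n^{-1/2}$. Let $T\sim\text{Bernoulli}(1/4)$ be independent of $X$. If $TX=0$, put $Y=0$. Otherwise let $Y=\pm1$ with probability $s/2$ each, and $Y=0$ with probability $1-s$. With $Q=\sum_iT_ik(X_i)^2$, we have $\bar\beta=\eps\sum_iY_i/(1+Q)$. Each fitted value is normal under the posterior, with mean in $[-1,1]$ and standard deviation at most $\eps$. As $64\eps^2\le0.64$, Assumption~\ref{as} holds with an absolute $K$ on the sure event.

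By (\ref{ex}), $S=\{2+\eps\Lambda/(1+Q)\}\sum_iY_i$. Hence $\Var S=sW$, where
\[
W=\frac1{4\eps^2}E\Big[\Big(2+\frac{\eps\Lambda}{1+Q}\Big)^2\,\Big|\,T_1X_1=1\Big]
\]
does not depend on $s$. Given $T_1X_1=1$, the variable $\Lambda$ has mean at least $\sqrt n/2-2$ and variance at most $2$, and $Q$ has mean at most $1$. For large $n$, therefore, $\Lambda\ge\sqrt n/4$ and $Q\le4$ with conditional probability at least $1/2$. Thus $W\ge n/3200$.

Take $s=1/2$ and $s=1/2+\eps/4$. The two values of $nV$ differ by at least $\eps/12800$. The Kullback--Leibler divergence between the two samples is at most $(4\eps^2)^{-1}\cdot\eps^2/4=1/16$. Pinsker's inequality and Le Cam's two-point bound prove (a).

\emph{Parts (b) and (c).} We use the contiguity argument of \citet{LP}. Take no covariates, $k\equiv1$, $T\sim\text{Bernoulli}(\pi_n)$ and $Y\mid T\sim N(Th/\sqrt n,1)$. The laws for different fixed $h$ are mutually contiguous. It therefore suffices to show that $nV$ has a limit $v(h)$ that is not constant in $h\ge0$. If $\pi_n\to\pi$, then $W_n=n^{-1/2}\sum_iT_iY_i$ and $n^{-1/2}\sum_i(1-T_i)Y_i$ converge to independent $W\sim N(\pi h,\pi)$ and $W'\sim N(0,1-\pi)$. In both parts $S/\sqrt n$ has bounded fourth moment, so $v(h)$ is the variance of its weak limit. We take $\Omega$ to be the event that $|W_n|$ and all $|Y_i|$ are at most $C\sqrt{\log n}$.

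For (b), let $\pi_n=1/4$. Give $\xi=\sqrt n\beta$ the prior $\nu$, either $\frac12\delta_0+\frac12N(0,1)$ or the standard half-normal law. The posterior is proportional to $\exp(\xi W_n-\xi^2\sum_iT_i/(2n))\,\nu(d\xi)$. It has Gaussian tails and moments $\|\xi\|_q\le C_q(1+|W_n|)$, which gives the stated bounds on $K$ and $\eps_i$. By (\ref{ex}), $S/\sqrt n$ converges to $f(W)-2W'$, where
\[
f(w)=2w+\frac12\,\frac{\int\xi e^{\xi w-\xi^2/8}\,\nu(d\xi)}{\int e^{\xi w-\xi^2/8}\,\nu(d\xi)} .
\]
For both priors, $f(w)-12w/5\to0$ as $w\to+\infty$, so $v(h)\to3+(12/5)^2/4$ as $h\to\infty$. For the spike and slab prior, $f$ is odd and $|f(w)|<12|w|/5$ for $w\ne0$. For the half-normal prior, $0<f'<12/5$, since truncating a normal law to a half-line reduces its variance. In both cases $v(0)<3+(12/5)^2/4$.

For (c), let $\pi_n=(1-n^{-1/4})/2$, and let $\beta=\pm n^{-1/4}$ with equal prior probabilities. Then $\eta=O(n^{-1/4})$, $\bar\beta=n^{-1/4}\tanh(n^{1/4}W_n)$, and $\Lambda/n^{3/4}\to1$. Hence $S/\sqrt n$ converges to $2W+\operatorname{sign}(W)-2W'$. Thus $v(0)>5$, whereas $v(h)\to4$ as $h\to\infty$. \qed

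\section{Proofs for the high-dimensional specifications}

\subsection{Proposition~\ref{p3}}

Constants here depend on $C_0$. Call a sample \emph{regular} if, for all unit $v,v'$ and both $t$, each of the sets
\[
\{(2T-1)v\cdot X\le-c\},\qquad\{T=t,\ |v\cdot X|\ge c,\ |v'\cdot X|\le C\}
\]
contains at least $cn$ observations. For suitable $c$ and $C$, these sets have probability at least $3c$, by positivity and the Paley--Zygmund and Chebyshev inequalities. They form a class of VC dimension $O(p)$. The Vapnik--Chervonenkis inequality therefore gives an event $\mathcal E$, with $P(\mathcal E^c)\le e^{-c'n}$, on which the full sample and all leave-one-out samples are regular.

Let $L(\alpha)$ be the negative treatment log likelihood. For any sample, Jensen's inequality shows that the prior mean of $e^{-L}$ is at least $e^{-Cn}$. For a regular sample, $L(\alpha)\ge c^2n|\alpha|$, and $\nabla^2L\ge c_RnI$ on $\{|\alpha|\le R\}$. Thus $\pe{(1+|\alpha|)1_{|\alpha|>R}}\le e^{-n}$ for a large constant $R$. It follows that $|\bar\alpha|\le C$. By the Brascamp--Lieb inequality, the posterior covariance of $\alpha$ is at most $\pe{(pI+\nabla^2L)^{-1}}\le CI/n$. The Gram matrix in each arm is at least $c^3nI$, so $\beta_t$ satisfies the same two bounds. This gives $\max_i\eps_i\le\eps=C\sqrt{p/n}$ on $\mathcal E$.

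Condition on a regular sample that omits $D_i$. The leave-one-out posterior mean of $\psi_i$ is sub-Gaussian in $X_i$, with a bounded parameter. The posterior fluctuation around it is log-concave with standard deviation $o(1)$, so it has bounded exponential moments of every fixed order. Restoring $D_i$ has two effects. It multiplies the density of $\alpha$ by at most the leave-one-out mean of $1/p_{T_i}(X_i)$, and it moves $\bar m_i$ toward $Y_i$. Finally, $r_i$ is a product of two factors. The treatment factor lies between $1/\pe{|w_i|}$ and $|w_i|$. The outcome factor and its reciprocal have $L^{64}$ norm at most $C\exp\{C\eps^2(Y_i-\bar m_i)^2\}$, by a Gaussian integral. H\"older's inequality now gives
\[
E\big[1_{\mathcal E}(\|U_i\|_{64}+\|1/r_i\|_2)^q\big]\le C_q
\]
for each fixed $q$ and large $n$. Markov's inequality and a union bound produce $\Omega\subset\mathcal E$ with $K=n^b$. They are the last step needed on $\mathcal E$, where we also get $E[1_{\mathcal E}\hD^4]\le C$.

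Off $\mathcal E$, each leave-one-out posterior of $\alpha$ has density at most $e^{Cn}$ with respect to the prior. Applying Jensen's inequality to $e^{p|\alpha|^2/4}$ shows that its mean of $|\alpha|^2$ is at most $Cn/p$. Now $\pe{|w_i|}$ is the reciprocal of the leave-one-out mean of $p_{T_i}(X_i)$, so Jensen's inequality gives $\pe{|w_i|}\le e^{C\sqrt n}$. Also $|\bar\beta_t|^2\le\tau\sum_iY_i^2\le Cn^2$. Hence $E[1_{\mathcal E^c}\hD^4]\le e^{C\sqrt n-c'n}$. \qed

\subsection{Proposition~\ref{p4}}

Let a superscript $0$ refer to the component. On $\Omega$, Cauchy--Schwarz gives $|\pe F-\pe F^0|\lesssim n^{-2}\|F\|_2$. Each of $S,S_{-j},S_{-jk},\iota_j$ is built from posterior means of variables of $L^2$ norm $\lesssim n$ or $\lesssim1$, with denominators at least $K^{-C}$. Each therefore differs from its counterpart by $\lesssim1/n$, and so does $(n\hV)^{1/2}$. Likewise $\var\Phi$ changes by $\lesssim1$. The fourth moment bounds give $E(S-S^0)^2\lesssim1$, so $(nV)^{1/2}$ changes by $\lesssim n^{-1/2}\le\eps$. All conclusions of Theorem~\ref{t2} transfer. \qed

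\end{document}
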